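\documentclass[12pt]{article}
\usepackage{amssymb} \usepackage{amsfonts}
\usepackage{amsmath}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eop}{\par\nopagebreak\hfill$\Box$\par\vskip 3mm}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\newtheorem{examp}{Example}

\begin{document}

\begin{center}
\textbf{\Large Common faces in multiple cube tilings\\[1mm] and Furtw\"angler's conjecture}\\[0.5cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\parbox{12.2cm}{\footnotesize \textbf{Abstract:}
A $k$-{\em fold cube tiling} is a family of translates of the unit cube which covers almost every
point of $\R^n$ exactly $k$ times. Furtw\"angler conjectured that, when the translations form a lattice,
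two of the cubes have a common face of dimension $n-1.$ This is known to be false.
We prove that the correct dimension is $1$ for even $n$ and $2$ for odd $n\geq 3.$
If the multiplicity $k\geq 2$ is fixed and $n$ is large, it lies between $n/15$ and $(n+3)/2.$
Without the lattice assumption it is $1$ for even $n$ and $0$ for odd $n,$ for every $k\geq 2.$}
\end{center}
\vskip 5mm

\noindent
\textbf{MSC2020:} 52C22, 05B45, 20K01, 11H31\\[0.3cm]
\textbf{Keywords:} multiple cube tiling, Furtw\"angler's conjecture, Haj\'os' theorem

\section{Introduction}

Let $T$ be a locally finite subset of $\R^n.$ We call $T$ a \emph{$k$-fold tiling} if each point of $\R^n$
which is not on the boundary of a cube $t+[0,1]^n,$ $t\in T,$ belongs to exactly $k$ of these cubes.
The number $k\geq 1$ is the \emph{multiplicity}. If $T$ is a lattice, we speak of a \emph{lattice tiling}.
Two cubes have a common (complete) face of dimension $d$ exactly when
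\begin{equation}\label{contact}
t-t'\in\{-1,0,1\}^n\quad\text{and}\quad t-t'\ \text{has}\ d\ \text{zero coordinates}.
\end{equation}
A nonzero difference of this form will be called a \emph{contact vector} of $T.$
We write $\varphi(T)$ for the largest dimension of a common face of two different cubes.

\begin{defin}
{\em (For $k=1$ see \cite{LS2}.)} By $K(n,k)$ we denote the minimum of $\varphi(T)$ over all $k$-fold tilings of $\R^n,$
and by $L(n,k)$ the minimum over all $k$-fold lattice tilings. We put $L(n)=\min_k L(n,k).$
\end{defin}

Minkowski's conjecture, proved by Haj\'os \cite{H}, is the equality $L(n,1)=n-1.$
Furtw\"angler \cite{F} conjectured that $L(n)=n-1$ and verified it for $n\leq 3.$
Haj\'os showed that this fails for $n\geq 4,$ and Robinson \cite{R} listed all pairs $(n,k)$ with
$L(n,k)\leq n-2.$ Non-lattice multiple tilings with $\varphi\leq n-2$ exist already for $n=3,$ see \cite{R}, \cite{Sz}.
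These results concern faces of codimension one. The question of how large a common face is really forced
was taken up by Lagarias and Shor for $k=1.$ Having disproved Keller's conjecture $K(n,1)=n-1$ in \cite{LS1},
they obtained in \cite{LS2} the bound $K(n,1)\leq n-\frac13\sqrt n.$
We study this question for multiple tilings, where to our knowledge it has been open.

\vskip 2mm
\noindent
{\bf Theorem.} {\em
\begin{enumerate}
\item $L(n)=1$ for even $n$ and $L(n)=2$ for odd $n\geq 3.$
\item If $k\geq 2$ and $n\geq 40(1+\log_3 k),$ then
$$\frac{n}{15}<L(n,k)\leq\frac{n+3}{2}.$$
\item If $k\geq 2,$ then $K(n,k)=1$ for even $n$ and $K(n,k)=0$ for odd $n.$
\end{enumerate}}

\noindent
Part 1 gives the exact form of Furtw\"angler's conjecture in every dimension, and part 3 solves the problem of
Lagarias and Shor for all multiplicities $k\geq 2.$ By part 2, the theorem of Haj\'os survives up to a constant factor
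when the multiplicity is bounded, and already for $k=2$ this factor is at most $1/2.$
We do not determine the best constant in part 2, and we prove nothing new about $K(n,1).$

\vskip 1mm
All our tilings come from one mechanism: a parity relation among an odd number of variables forces one of them to vanish,
and the zero then travels around a cycle. We first realize it with the matrices over $\Z_2\times\Z_2$ by which
Popko and Szczepa\'nski \cite{PS} describe Hantzsche-Wendt manifolds. Cyclic patterns also underlie the circulant codes of \cite{LS2}.
For lattices we alternate the prime $2$ with odd primes along the cycle; the use of two different primes goes back to the
examples of Haj\'os and Robinson. The lower bound in part 2 rests on Haj\'os' lemma on zero divisors in group rings.
We show that a lattice tiling without large common faces produces an abelian group of $2$-rank close to $n,$
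and that the lemma allows only about $n/2.$

\vskip 3mm
\noindent
The paper is organized as follows. In section two we construct the tilings, state the {\bf Main Lemma} and deduce the Theorem.
Section three collects the facts about lattice tilings and group rings which we need.
The {\bf Main Lemma} is proved in section four.

\section{Proof of the Main Theorem}

Let $e_1,\dots,e_n$ be the standard basis of $\R^n$ and let $\one=(1,\dots,1).$ For $\epsilon\in\{-1,1\}^n$ and
$J\subset\{1,\dots,n\}$ we put $\epsilon_J=\sum_{i\in J}\epsilon_ie_i.$
The first statement is known for $k=1,$ see \cite{KP}.

\begin{prop}\label{corner}
Let $T$ be a $k$-fold tiling, $t\in T$ and $\epsilon\in\{-1,1\}^n.$ Then $t+\epsilon_J\in T$ for some set $J$
of odd cardinality. In particular $\varphi(T)\geq 0,$ and $\varphi(T)\geq 1$ if $n$ is even.
\end{prop}
\pf Let $F(x)$ be the number of cubes containing $x$ and let $p=t+\frac12(\one+\epsilon).$
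For small $\delta>0$ the points $p+\delta\eta,$ $\eta\in\{-1,1\}^n,$ lie on no boundary. Hence
$$\sum_{\eta}\eta_1\cdots\eta_n\,F(p+\delta\eta)=0.$$
If $\chi$ is the indicator function of $[0,1],$ then the cube at $t'$ contributes to this sum the number
$$\prod_{i=1}^n\big(\chi(p_i-t'_i+\delta)-\chi(p_i-t'_i-\delta)\big).$$
It is nonzero only if $p$ is a vertex of that cube, that is, if $t'=t+\epsilon_J$ for some $J.$
In this case it equals $(-1)^{|J|}$ times the contribution $\pm1$ of $t.$ So some odd $J$ occurs.
\eop

Let ${\cal D}=\F_2\times\F_2,$ where $(x,v)$ acts on $\R/\Z$ by $t\mapsto(-1)^xt+v/2.$
We write elements of ${\cal D}^n$ as pairs $(x,v)$ with $x,v\in\F_2^n.$
A Hantzsche-Wendt manifold is an oriented flat manifold of odd dimension $n$ with holonomy group $(\Z_2)^{n-1}.$
By \cite[Proposition 1, Lemma 1]{PS} it is the quotient of the torus by the group $R\subset{\cal D}^n$
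generated by the rows of its \emph{$HW$-matrix}. This group has two properties, which express the condition on the holonomy
and the freeness of the action:
\vskip 1mm
(a) the map $(x,v)\mapsto x$ is an isomorphism of $R$ onto the space of vectors of even weight;
\vskip 1mm
(b) every nonzero element of $R$ has a coordinate $(x_i,v_i)=(0,1).$
\vskip 1mm
\noindent
Let $R^{\perp}=\{(y,w)\in{\cal D}^n\mid x\cdot w+v\cdot y=0\ \text{for all}\ (x,v)\in R\}.$

\begin{prop}\label{double}
If $R$ satisfies {\em (a)} and {\em (b)}, then
$$T=\{\tfrac12y+w\mid (y,w)\in R^{\perp}\}+2\Z^n,$$
where $y,w$ are read as vectors in $\{0,1\}^n,$ is a $2$-fold tiling with $\varphi(T)=0.$
\end{prop}
\pf Fix a generic point $p.$ For each $i$ and $y_i\in\{0,1\}$ there is exactly one $w_i\in\{0,1\}$ with
$p_i\in\frac12y_i+w_i+[0,1]+2\Z.$ Every function $\F_2\to\F_2$ is affine, so $w_i=\alpha_iy_i+\beta_i.$
The cubes containing $p$ thus correspond to a fibre of the linear map
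$$R^{\perp}\to\F_2^n,\qquad (y,w)\mapsto(w_i+\alpha_iy_i)_i.$$
If $x$ is orthogonal to its image, then $(x,(\alpha_ix_i)_i)\in R,$ and $x=0$ by (b).
Hence the map is onto. Since $|R^{\perp}|=2^{n+1},$ all fibres have two elements.
By (a), the elements of $R^{\perp}$ with $y=0$ are $(0,0)$ and $(0,\one).$
So a contact vector has no zero coordinate.
\eop

\begin{examp}\label{cycle}
Let $n\geq 3$ be odd and let $R$ consist of the pairs $(x,v)$ with $x$ of even weight and
$$v=(x_2,x_3,\dots,x_{n-1},x_1,x_1).$$
Suppose that $x_i=0$ always implies $v_i=0.$ By parity some $x_i$ is zero. This zero spreads to $x_1,\dots,x_{n-1},$
and by parity to $x_n.$ So {\em (b)} holds. The group $R^{\perp}$ consists of the pairs $(y,w)$ with
$w=(y_{n-1}+y_n,y_1,\dots,y_{n-2},0)+\eta\one,$ $\eta\in\F_2.$
\end{examp}

In this example $w$ depends on $y_{n-1}$ and $y_n$ only through their sum. This lets us replace the two
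fractional parts $0,\frac12$ in the last two coordinates by $k$ of them.

\begin{prop}\label{kfold}
For every odd $n$ and every $k\geq 2$ there is a $k$-fold tiling $T\subset\Q^n$ with $\varphi(T)=0.$
\end{prop}
\pf For $n=1$ take $T=\frac1k\Z.$ Let $n\geq 3.$ For $y_0,\dots,y_{n-2},\eta\in\{0,1\}$ and $b\in\{0,\dots,k-1\}$ define $t\in\Q^n$ by
\begin{equation}\label{points}
\begin{split}
t_i&=\tfrac12y_i+y_{i-1}+\eta\qquad(1\leq i\leq n-2),\\
t_{n-1}&=\tfrac bk+y_{n-2}+\eta,\qquad t_n=\big\{\tfrac{b+y_0}{k}\big\}+\eta,
\end{split}
\end{equation}
where $\{\cdot\}$ is the fractional part. Let $T$ be the union of the sets $t+2\Z^n.$
The fractional parts of $t$ determine $y_1,\dots,y_{n-2}$ and $b.$ Since $k\geq 2,$ they also determine $y_0.$
A change of $\eta$ moves $t$ by $\pm\one.$ Hence the sets $t+2\Z^n$ are different, and a contact vector has no zero coordinate.

Fix a generic point $p.$ For $f\in[0,1)$ let $c_i(f)\in\F_2$ be the parity of the integer $j$ with $p_i\in f+j+[0,1].$
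The cubes containing $p$ correspond to the solutions of the following system over $\F_2$:
\begin{equation}\label{sys1}
y_{i-1}+\eta=c_i(y_i/2)\quad(1\leq i\leq n-2),\qquad y_{n-2}+\eta=c_{n-1}(b/k),
\end{equation}
\begin{equation}\label{sys2}
\eta=c_n(\{(b+y_0)/k\}).
\end{equation}
For a given pair $(b,\eta),$ the equations (\ref{sys1}) determine $y_{n-2},\dots,y_0$ one after another.
We count the pairs which satisfy (\ref{sys2}).
\vskip 1mm
\noindent
1. Assume that $c_i(0)=c_i(1/2)$ for some $i\leq n-2.$ Then $y_{i-1},$ and so $y_0,$ depends only on $\eta.$
For a fixed $\eta$ the number of solutions is therefore the number of $j\in\{0,\dots,k-1\}$ with $c_n(j/k)=\eta.$
The two values of $\eta$ give $k$ solutions together.
\vskip 1mm
\noindent
2. Otherwise $c_i(y_i/2)=y_i+c_i(0)$ for all $i\leq n-2.$ Add the $n-1$ equations (\ref{sys1}).
As $n-1$ is even, $\eta$ cancels, and $y_0$ depends only on $b.$ Hence (\ref{sys2}) gives exactly one $\eta$ for each $b.$
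\eop

We pass to lattices. Let $\Lambda^{\ast}$ be the dual of a lattice $\Lambda.$
The number of cubes containing a point is a $\Lambda$-periodic function. Its Fourier coefficient at $\xi\in\Lambda^{\ast}$ is
$\det\Lambda^{\ast}\cdot\prod_j\int_0^1e^{-2\pi i\xi_jx}dx.$
This gives the classical criterion (\cite{H}, \cite{R}): $\Lambda$ is a multiple tiling if and only if
\begin{equation}\label{crit}
\text{every nonzero}\ \xi\in\Lambda^{\ast}\ \text{has a coordinate in}\ \Z\setminus\{0\},
\end{equation}
and the multiplicity is then $\det\Lambda^{\ast}.$
Condition (\ref{crit}) is parallel to (b), and we shall verify it by the argument of Example \ref{cycle}.

\begin{prop}\label{lattice}
Let $1\leq s\leq m\leq N$ with $m$ odd, let $q\geq 3$ be odd and let $\beta\geq 0$ be an integer. Put $n=N+s.$
There is a lattice tiling $\Lambda\subset\R^n$ with $\varphi(\Lambda)=n-m$ and multiplicity
$$k=2^{\beta+1}\ \text{ if }\ m=s,\qquad k=2^{\beta}q^{m-s}\ \text{ if }\ m>s.$$
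\end{prop}
\pf Put $q_1=\dots=q_{s-1}=3,$ $q_s=q$ and $\sigma(i)=\min(i,s).$
Let $i_1,\dots,i_{\alpha}$ be the list $1,s+1,s+2,\dots,N,$ from which we remove $m$ if $m>s.$
So $\alpha=N-s+1$ for $m=s$ and $\alpha=N-s$ for $m>s.$
Let $M$ be the group of all $(u,z)\in\Z^N\times\Z^s$ such that
\begin{align}
u_1+\dots+u_m&\equiv 0\pmod 2,\label{c1}\\
u_i&\equiv z_{\sigma(i)}\pmod{q_{\sigma(i)}}\qquad(1\leq i\leq m),\label{c2}\\
z_j&\equiv u_{j+1}\pmod 2\qquad(1\leq j<s),\label{c3}\\
z_s&\equiv u_{i_1}+2u_{i_2}+\dots+2^{\alpha-1}u_{i_{\alpha}}\pmod{2^{\alpha+\beta}}.\label{c4}
\end{align}
We define $\Lambda$ by
$$\Lambda^{\ast}=\Big\{\Big(\frac{u_1}{2},\dots,\frac{u_N}{2},\frac{z_1}{q_1},\dots,\frac{z_s}{q_s}\Big)\ \Big|\ (u,z)\in M\Big\}.$$
\vskip 1mm
\noindent
{\em Step 1.} We check (\ref{crit}). Take a vector of $\Lambda^{\ast}$ with no coordinate in $\Z\setminus\{0\}.$
Then every even $u_i$ is zero, and every $z_j$ divisible by $q_j$ is zero.
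By (\ref{c2}) and (\ref{c3}) we have the implications
$$u_i=0\Longrightarrow z_{\sigma(i)}=0\quad(i\leq m),\qquad z_j=0\Longrightarrow u_{j+1}=0\quad(j<s).$$
Since $m$ is odd, (\ref{c1}) gives $u_i=0$ for some $i\leq m.$ The implications lead to $z_s=0.$
Now (\ref{c4}) shows in turn that $u_{i_1},u_{i_2},\dots,u_{i_{\alpha}}$ are even, hence zero.
In particular $u_1=0,$ and so $u_1,\dots,u_s$ and $z_1,\dots,z_s$ vanish.
At most $u_m$ is left, and it is even by (\ref{c1}). Thus the vector is zero.
\vskip 1mm
\noindent
{\em Step 2.} The congruences (\ref{c2}) define a subgroup of the odd index $q_1\cdots q_s\,q^{m-s}.$
The congruences (\ref{c1}), (\ref{c3}), (\ref{c4}) define a subgroup of index $2^{s+\alpha+\beta}.$
Hence $\det\Lambda^{\ast}=2^{s+\alpha+\beta-N}q^{m-s},$ which is the stated multiplicity.
\vskip 1mm
\noindent
{\em Step 3.} We claim that any residues $u_i\bmod 2$ and $z_j\bmod q_j$ which satisfy (\ref{c1}) come from an element of $M.$
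In fact, by the Chinese remainder theorem we can first choose $u$ with the given parities so that (\ref{c2}) holds,
and then $z$ with the given residues so that (\ref{c3}) and (\ref{c4}) hold.
It follows that a vector $v\in\Z^n$ lies in $\Lambda$ if and only if $v_1,\dots,v_m$ have the same parity,
$v_{m+1},\dots,v_N$ are even, and $q_j\mid v_{N+j}$ for all $j.$
So the contact vectors are the vectors in $\{-1,0,1\}^n$ with support $\{1,\dots,m\}.$
\eop

For a positive integer $a$ let $\Omega(a)$ be the number of its prime factors and $\Omega'(a)$ the number of its odd prime factors,
both counted with multiplicity. Put
\begin{equation}\label{ball}
B(n,d)=\sum_{j=0}^d2^j\binom nj.
\end{equation}
This is the number of vectors in $\{-1,0,1\}^n$ with at most $d$ nonzero coordinates.

\vskip 3mm
\noindent
{\bf Main Lemma.}
{\em Let $\Lambda$ be a $k$-fold lattice tiling of $\R^n,$ $n\geq 2,$ with $d=\varphi(\Lambda)<n/3.$ Then}
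$$\Omega'(k)\geq n-2d-1-2\log_2B(n,d).$$
\vskip 2mm

We can now prove the three parts of the Theorem.
\vskip 2mm
\noindent
1. Let $n\geq 2.$ Apply Proposition \ref{lattice} with $s=1,$ $q=3,$ $\beta=0,$ $N=n-1$ and with the largest odd $m\leq n-1.$
We get $\varphi=1$ for even $n$ and $\varphi=2$ for odd $n.$
The opposite inequalities are given by Proposition \ref{corner} and by Lemma \ref{odd} of the next section.
\vskip 2mm
\noindent
2. Let $m$ be the largest odd number with $m\leq n/2.$ Then $m\geq(n-3)/2\geq 3.$
If $k=2^{\beta+1},$ take $s=m$ and $q=3.$ If $k=2^{\beta}q$ with $q\geq 3$ odd, take $s=m-1.$
In both cases $N=n-s\geq m,$ and Proposition \ref{lattice} gives $L(n,k)\leq n-m\leq(n+3)/2.$

Suppose that $d=L(n,k)\leq n/15.$ The binary entropy function satisfies
$$H(1/15)=\log_215-\tfrac{14}{15}\log_214<0.354,$$
and the usual estimate of binomial sums gives $\log_2B(n,d)\leq n/15+0.354\,n.$ By the {\bf Main Lemma}
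$$\log_3k\geq\Omega'(k)\geq\Big(1-\frac4{15}-0.708\Big)n-1>\frac n{40}-1.$$
This contradicts the assumption on $n.$
\vskip 2mm
\noindent
3. The lower bounds are in Proposition \ref{corner}, and for odd $n$ the upper bound is Proposition \ref{kfold}.
Let $n$ be even and let $T\subset\Q^{n-1}$ be the tiling from Proposition \ref{kfold}. The set
$$\{(t+j\sqrt2\,e_1,\ j)\mid t\in T,\ j\in\Z\}\subset\R^n$$
is a $k$-fold tiling. Points of different layers never differ by an integer vector.
Hence every contact vector has exactly one zero coordinate.
\eop

\begin{corol}
The least multiplicity of a lattice tiling of $\R^n$ with $\varphi=L(n)$ is $3^{n-O(\log n)}.$
\end{corol}
\pf For $n\geq 4$ the lattices used in part 1 have multiplicity $3^{m-1}\leq 3^{n-2}.$
On the other hand $k\geq 3^{\Omega'(k)},$ and we apply the {\bf Main Lemma} with $d\leq 2$ and $B(n,d)\leq 2n^2+1.$
\eop

\section{Properties of multiple lattice tilings}

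We begin with the obstruction which separates lattices from general tilings in odd dimensions.
For $n=3$ it is the theorem of Furtw\"angler.

\begin{lem}\label{odd}
If $n\geq 3$ is odd and $\Lambda\subset\R^n$ is a multiple lattice tiling, then $\varphi(\Lambda)\geq 2.$
\end{lem}
\pf Assume that $\varphi(\Lambda)\leq 1.$ Then a contact vector with support of odd size has full support.
By Proposition \ref{corner}, $\{-1,1\}^n\subset\Lambda.$ Hence $\one\in\Lambda$ and $2\Z^n\subset\Lambda,$ and in particular $\Lambda\subset\Q^n.$

We claim that all coordinates of a vector from $\Lambda\cap\Z^n$ have the same parity.
Otherwise $\Lambda$ contains some $w\in\{0,1\}^n$ different from $0$ and $\one.$
Then $w$ and $\one-w$ are contact vectors, and one of them has at least two zeros.

Let $\Lambda'$ be the projection of $\Lambda$ to the first $n-1$ coordinates. It is a lattice with dual
$\{\xi\mid(\xi,0)\in\Lambda^{\ast}\},$ so by (\ref{crit}) it is a multiple tiling.
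Proposition \ref{corner} for $\Lambda'$ gives a vector $(w,a/b)\in\Lambda,$ where $a,b$ are coprime integers and $w\in\{0,1\}^{n-1}$ has odd weight.
Since $n-1$ is even, both $0$ and $1$ occur in $w.$ Therefore $0,$ $b$ and $a$ occur among the coordinates of
$(bw,a)\in\Lambda\cap\Z^n.$ By the claim $a$ and $b$ are even, a contradiction.
\eop

The reduction to rational lattices is classical, see \cite{H}, \cite{SS}. We need a form which keeps all contact vectors.

\begin{lem}\label{rational}
For every $k$-fold lattice tiling $\Lambda$ there is a $k$-fold lattice tiling $\Lambda'\subset\Q^n$ with the same contact vectors.
\end{lem}
\pf Write $\Lambda^{\ast}=A\Z^n,$ so that $\Lambda=\{v\mid A^Tv\in\Z^n\}.$
Let $1,\theta_1,\dots,\theta_l$ be a basis of the $\Q$-space spanned by $1$ and the entries of $A.$
Consider a $\Q$-linear map from this space to $\Q$ which fixes $1$ and sends each $\theta_j$ to a close rational number.
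Applied to the entries of $A,$ it gives an invertible rational matrix $A',$ as close to $A$ as we wish.
Let $\Lambda'$ be the dual of $A'\Z^n.$

If $z\in\Z^n$ and a coordinate of $Az$ is an integer, then the same coordinate of $A'z$ is the same integer.
So $\Lambda'$ satisfies (\ref{crit}). Its multiplicity $|\det A'|$ is an integer close to $k,$ hence equal to $k.$
For the same reason $\Lambda\cap\Z^n\subset\Lambda'.$ Finally, for the finitely many $v\in\{-1,0,1\}^n\setminus\Lambda$
the condition $A^Tv\notin\Z^n$ is open, so it holds for $A'$ too.
\eop

From now on $\Lambda\subset\frac1r\Z^n$ is a $k$-fold lattice tiling, where $r\geq 2$ is an integer and $n\geq 2.$
We write the finite group $G=\frac1r\Z^n/\Lambda$ multiplicatively. Let $g_i\in G$ be the class of $e_i/r,$ and put
$$h_i=g_i^r,\qquad a_i=1+g_i+\dots+g_i^{r-1}\in\Z[G].$$
For $v\in\Z^n$ we write $h^v=\prod_ih_i^{v_i}.$ Thus $h^v=1$ if and only if $v\in\Lambda.$
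Every small cube of the grid $\frac1r\Z^n$ is covered $k$ times, which means that
\begin{equation}\label{factor}
a_1a_2\cdots a_n=k\sum_{g\in G}g.
\end{equation}
For $E\subset\{1,\dots,n\}$ let $G_E$ and $H_E$ be the subgroups generated by the $g_i$ and by the $h_i$ with $i\in E,$ respectively.

\begin{defin}
A set $E$ is \emph{independent} if $H_E/H_E^2$ has order $2^{|E|}.$
\end{defin}

\begin{lem}\label{lower}
If $E$ is independent, then $\Omega(|G_E|)\geq|E|(\Omega(r)+1)-\Omega'(k).$
\end{lem}
\pf Let $v_p$ be the $p$-adic valuation. Let $c$ be the part of $\prod_{j\notin E}a_j$ which is supported in $G_E.$
From (\ref{factor}) we obtain $c\prod_{i\in E}a_i=k\sum_{g\in G_E}g.$ Summing the coefficients, we see that $r^{|E|}$ divides $k|G_E|.$
So
$$v_p(|G_E|)\geq|E|v_p(r)-v_p(k)\quad\text{for every odd prime}\ p.$$
Next, $G_E$ is a product of $|E|$ cyclic groups, say of orders $n_1,\dots,n_{|E|}.$
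Then $H_E=G_E^r$ is a product of cyclic groups of orders $n_j/\gcd(n_j,r).$ By independence all these numbers are even.
Hence $v_2(|G_E|)\geq|E|(v_2(r)+1).$ It remains to add the inequalities.
\eop

The last lemma of this section is the zero divisor lemma of Haj\'os (\cite{H}, see also \cite{SS}).
We include its proof for completeness. By a \emph{factor with base} $c\in G$ we mean an element of $\Z[G]$ of the form $1-c$ (first type)
or $1+c+\dots+c^{p-1}$ with $p$ prime (second type).

\begin{lem}\label{hajos}
Let $U$ be a subgroup of $G,$ let $f\in\Z[U]$ and let $f_1,\dots,f_s,$ $s\geq 1,$ be factors with bases $c_1,\dots,c_s.$
Assume that $ff_1\cdots f_s=0$ and that the product becomes nonzero when any one $f_j$ is omitted. Then
$$\Omega([\langle U,c_1,\dots,c_s\rangle:U])\leq s-1.$$
\end{lem}
\pf We use induction on the lexicographically ordered triple which consists of $s,$ the number of factors of the second type,
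and the sum of the orders of the bases.

Let $s=1.$ Then $f\neq 0.$ For the first type $c_1f=f,$ so $c_1\in U.$
For the second type we multiply by $1-c_1$ and get $c_1^p\in U.$ If $c_1\notin U,$ the elements $f,c_1f,\dots,c_1^{p-1}f$
are supported in different cosets of $U,$ and their sum is not zero. So again $c_1\in U.$

Let $s\geq 2$ and $U_t=\langle U,c_1,\dots,c_t\rangle.$ For $1\leq t\leq s-1,$ induction applied to $ff_1\cdots f_t\in\Z[U_t]$ gives
$\Omega([U_s:U_t])\leq s-t-1.$ Hence it is enough to find a numbering of the factors and $1\leq t\leq s-1$ with
\begin{equation}\label{enough}
\Omega([U_t:U])\leq t.
\end{equation}
If $f_s$ is of the second type, let $p$ be its prime. Otherwise $c_s\neq 1,$ since $f_s\neq 0,$ and we let $p$ be a prime divisor of the order of $c_s.$
In both cases $1-c_s^p$ is a multiple of $f_s.$ Replace $f_s$ by $1-c_s^p$ and omit as many of the other factors as possible, keeping the product zero.
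After renumbering,
$$ff_1\cdots f_t(1-c_s^p)=0,\qquad 0\leq t\leq s-1.$$
The last factor cannot be omitted, because $ff_1\cdots f_{s-1}\neq 0.$ The triple has decreased, so
$\Omega([\langle U_t,c_s^p\rangle:U])\leq t.$ For $t\geq 1$ this gives (\ref{enough}).
For $t=0$ we have $c_s^p\in U,$ and (\ref{enough}) holds with $t=1$ once $f_s$ is put in the first place.
\eop

\section{Proof of the Main Lemma}

By Lemma \ref{rational} we may assume that $\Lambda$ is rational, and we use the notation of section three. Define
\begin{equation}\label{Pi}
P_i=\prod_{j\neq i}(1-h_j)\in\Z[G].
\end{equation}
Since $1-h_j=a_j(1-g_j)$ and $n\geq 2,$ the formula (\ref{factor}) implies
\begin{equation}\label{kill}
a_iP_i=0,\qquad i=1,\dots,n.
\end{equation}

\begin{defin}
An index $i$ is \emph{essential} if $P_i\neq 0.$
\end{defin}

We first show that each essential index saves one prime factor in the order of $G_E.$

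\begin{prop}\label{upper}
If all elements of $E$ are essential, then
$$\Omega(|G_E|)\leq|E|(\Omega(r)-1)+n-1.$$
\end{prop}
\pf Let $r=p_1\cdots p_{\omega}$ be a product of $\omega=\Omega(r)$ primes. We may assume that $E\neq\emptyset.$
We go through the elements of $E$ and enlarge a subgroup $U,$ which is trivial at the start.

Let $i$ be the next element of $E.$ We have
$$a_i=\prod_{l=1}^{\omega}\big(1+b_l+\dots+b_l^{p_l-1}\big),\qquad b_l=g_i^{p_1\cdots p_{l-1}}.$$
Let $f\in\Z[U]$ be the product of those $1-h_j,$ $j\neq i,$ for which $h_j\in U.$
By (\ref{kill}), $f$ is annihilated by the product of the $\omega$ factors of $a_i$ and of the factors $1-h_j$ with $j\neq i,$ $h_j\notin U.$
Choose a minimal subfamily of these factors whose product annihilates $f.$
As $P_i\neq 0,$ it contains a factor of $a_i.$ Let $l$ be the least index of such a factor, and let $V_i$ be the set of $j$
for which $1-h_j$ is in the subfamily. The subfamily has at most $\omega-l+1+|V_i|$ members. So by Lemma \ref{hajos}
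$$\Omega([\langle U,b_l,H_{V_i}\rangle:U])\leq\omega-l+|V_i|.$$
If we adjoin $g_i,$ the index is multiplied by a divisor of $p_1\cdots p_{l-1}.$
We replace $U$ by $\langle U,g_i,H_{V_i}\rangle.$ This increases $\Omega(|U|)$ by at most $\omega-1+|V_i|.$

The sets $V_i$ are pairwise disjoint, because $h_j$ belongs to $U$ as soon as $j$ has been used.
Moreover, none of them contains the first element $i_0$ of $E$: we have $i_0\notin V_{i_0},$ and after the first step $h_{i_0}\in U.$
Hence $\sum_i|V_i|\leq n-1.$ At the end $G_E\subset U,$ and the inequality follows.
\eop

\begin{corol}\label{half}
If $E$ is independent and all its elements are essential, then
$$2|E|\leq n-1+\Omega'(k).$$
\end{corol}
\pf Compare Lemma \ref{lower} with Proposition \ref{upper}.
\eop

It remains to find a large set $E$ with these two properties. Let $d=\varphi(\Lambda).$
Every contact vector has at most $d$ zeros. We fix a contact vector $v$ with exactly $d$ zeros and denote its support by $J.$

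\begin{prop}\label{ess}
If $d<n/3,$ then every $i\in J$ is essential.
\end{prop}
\pf Choose $\epsilon\in\{-1,1\}^n$ with $v=\epsilon_J.$ Suppose that $\epsilon_X\in\Lambda$ for a set $X\neq\emptyset,J.$
Then $\epsilon_J-\epsilon_X$ is a contact vector, supported on the symmetric difference of $J$ and $X.$
Each of these two sets misses at most $d$ indices, so this support has at most $2d<n-d$ elements, which is impossible.
Hence, for $i\in J,$ only $X=\emptyset$ contributes to the coefficient of $1\in G$ in
$$\prod_{j\neq i}(1-h_j^{\epsilon_j})=\sum_{X\not\ni i}(-1)^{|X|}h^{\epsilon_X}.$$
So this element is not zero. It differs from $P_i$ by a unit, since $1-h_j^{-1}=-h_j^{-1}(1-h_j).$
\eop

\begin{prop}\label{rank}
The set $J$ contains an independent set $E$ with
$$|E|\geq n-d-1-\log_2B(n,d).$$
\end{prop}
\pf Remove one element from $J$ and call the remaining set $J_0.$
For $X\subset J_0$ put $h_X=\prod_{i\in X}h_i.$ These $2^{n-d-1}$ elements of $H_J$ are different,
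for an equality of two of them would give a contact vector with more than $d$ zeros.

We claim that their squares take at most $B(n,d)$ values. Let $\epsilon\in\{-1,1\}^n$ be equal to $1$ on $X$ and to $-1$ elsewhere.
By Proposition \ref{corner} there is a contact vector $\epsilon_Y.$ Then
$$h_X^2=h^{\one}h^{\epsilon}=h^{\one}h^{\epsilon-\epsilon_Y},$$
and the vector $\epsilon-\epsilon_Y\in\{-1,0,1\}^n$ has at most $d$ nonzero coordinates. This proves the claim.

So some fibre of the homomorphism $x\mapsto x^2$ of $H_J$ has at least $2^{n-d-1}/B(n,d)$ elements.
Its kernel, and therefore its cokernel $H_J/H_J^2,$ has at least this order.
Choose $E\subset J$ so that the $h_i,$ $i\in E,$ give a basis of $H_J/H_J^2.$
Then $H_E/H_E^2$ is generated by $|E|$ elements and maps onto $H_J/H_J^2.$ Hence $E$ is independent.
\eop

\noindent
{\bf Main Lemma.}
{\em Let $\Lambda$ be a $k$-fold lattice tiling of $\R^n,$ $n\geq 2,$ with $d=\varphi(\Lambda)<n/3.$ Then}
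$$\Omega'(k)\geq n-2d-1-2\log_2B(n,d).$$
\pf Take $E$ from Proposition \ref{rank}. Its elements are essential by Proposition \ref{ess}. By Corollary \ref{half}
$$\Omega'(k)\geq 2|E|-n+1\geq n-2d-1-2\log_2B(n,d).$$
\eop

We close with two special cases of Proposition \ref{lattice}.

\begin{examp}
Let $s=1,$ $m=N=3,$ $q=3$ and $\beta=0.$ Then $\Lambda^{\ast}$ consists of the vectors $(u_1/2,u_2/2,u_3/2,z/3)$ with
$$u_1+u_2+u_3\equiv 0\ (\mathrm{mod}\ 2),\quad u_1\equiv u_2\equiv u_3\equiv z\ (\mathrm{mod}\ 3),\quad z\equiv u_1+2u_2\ (\mathrm{mod}\ 4).$$
This is a $9$-fold lattice tiling of $\R^4$ whose only contact vectors are $(\pm1,\pm1,\pm1,0).$
By {\em \cite{R}}, no lattice tiling of $\R^4$ of smaller multiplicity avoids even the common faces of dimension three.
\end{examp}

\begin{examp}
Let $s=m=N$ be odd, $q=3$ and $\beta=0.$ Then $n=2m,$ and with indices modulo $m$ the congruences become
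$$u_1+\dots+u_m\equiv 0\ (\mathrm{mod}\ 2),\quad u_i\equiv z_i\ (\mathrm{mod}\ 3),\quad z_i\equiv u_{i+1}\ (\mathrm{mod}\ 2).$$
We obtain a $2$-fold lattice tiling with $\varphi=n/2.$ The set $E=\{1,\dots,m-1\}$ is independent and consists of essential indices.
Since $2|E|=n-2,$ it is as large as Corollary \ref{half} permits.
We do not know whether $L(n,k)/n$ tends to $1/2$ for each fixed $k\geq 2.$
\end{examp}

\end{document}
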